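\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bT}{\mathbf T}
\newcommand{\e}{\mathbf e}
\newcommand{\K}{\mathrm K}
\newcommand{\cK}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\LbG}{\tilde{L}G}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{Im}

\begin{document}
\pagestyle{plain}

\title{A short proof of locality for Kitchloo's Equivariant Elliptic cohomology}
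\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected compact Lie group and $M$ a finite $G$-space. Kitchloo used an inverse limit of dominant $\K$-groups to attach a holomorphic sheaf to the free loop space $LM$, and showed that it is a cohomological functor of $M$. We give a short proof of this theorem in which the loop space is eliminated at the first step, by an adjunction. The inverse limit is then computed on a single object, the fixed set in $M$ of one element of $G$. The same argument computes stalks and sections. It therefore also shows that the prescribed stalks form a coherent sheaf, and that the Mayer--Vietoris sequence is a sequence of equivariant sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction:}

\medskip
\noindent
The free loop space functor does not preserve unions, since a loop in $M_1 \cup M_2$ may travel between the two pieces. Kitchloo and Morava \cite{KM} observed that equivariant $\K$-theory ceases to see such loops once it is completed in the character $q$ of the rotation circle $\T$. What remains is a cohomology theory in $M$, a model for elliptic cohomology at the Tate curve.

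\medskip
\noindent
In \cite{Ki2}, Kitchloo extended this picture to spaces with an action of a simple, simply connected compact Lie group $G$. Let $T \subset G$ be a maximal torus with Lie algebra $\Sigma$, and let $\mathfrak h$ be the upper half plane. At each point of $\mathfrak h \times \Sigma_\C$, one tensors the dominant $\K$-theory of a finite subcomplex of $LM$ with holomorphic germs, and takes the inverse limit over all such subcomplexes. The central result \cite[Theorem 3.5]{Ki2} says that, for a finite $G$-space $M$, these groups are the stalks of an equivariant sheaf which is a cohomological functor of $M$. The sheaf descends to a universal elliptic curve, where it resembles the theory of Grojnowski \cite{G}.

\medskip
\noindent
The existing arguments study the loop space itself. Kitchloo proves a fixed point theorem for the infinite complex $LM$, with respect to two subgroups attached to each point, and then identifies the loops fixed by both. This presupposes an equivariant cell structure on $LM$, and the sheaf is described only through its stalks. Spong \cite{Sp1} worked out a version of the construction for tori. For equivariantly formal complexes and a fixed curve, he identified it with Grojnowski's theory by means of the equivariant Chern character. He treated the analogous construction on double loop spaces in \cite{Sp2}, using adapted open covers and a reduction of the limit to a special family of subspaces, and for more general groups in \cite{Sp3}. An integral theory at the Tate curve was constructed by different methods by Luecke \cite{Lu}.

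\medskip
\noindent
In this note we remove the loop space before doing anything else. As a space with an action of $A = \T \times T$, it is coinduced from the $T$-space $M$. The inverse limit is therefore indexed by finite $A$-complexes $X$ with a $T$-map $X \to M$. At a point $(\tau,h)$, put $\xi = \im h / \im \tau$. Taking absolute values of characters shows that $X$ may be replaced by the fixed set of the one-parameter subgroup with tangent vector $(1,\xi)$. On that set every rotation agrees with an element of $T$, so the $T$-map is automatically an $A$-map into the fixed set $M_\xi$ of $\exp(2\pi i \xi)$. Thus $M_\xi$ serves as a terminal object, and the limit is its $\K$-theory tensored with holomorphic germs. The argument is unchanged when germs are replaced by sections, so it produces the sheaf together with its stalks. It needs no cell structure on $LM$, no second subgroup, no adapted cover and no Chern character.

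\medskip
\noindent
Several ingredients are not new. Claim \ref{loc} is the usual cell-by-cell form of Segal's localization theorem \cite{S}. Localization and the flatness of holomorphic germs are also the inputs of \cite{Ki2}, and the sheaves of Definition \ref{E} are of the kind studied by Rosu \cite{R}. Our one-parameter subgroup generates the first of Kitchloo's two subgroups, and Claim \ref{auto} is an adjoint form, valid on a neighborhood, of his description of its fixed loops. Kan extensions, and the comparison of fixed points over a neighborhood with those at its center, appear for double loop spaces in \cite{Sp3}. The circle action on $M_\xi$ is of the type familiar from orbifold loop spaces \cite{Ga,H,Lu}. Our contribution is the shorter route through these ideas.

\medskip
\noindent
Section \ref{back} recalls the definition of the sheaf and its symmetries. The whole proof is in Section \ref{locality}: the limit is computed in Theorem \ref{fixed}, and Kitchloo's theorem is Theorem \ref{dom}. Section \ref{curve} passes to the elliptic curve, and Section \ref{remarks} contains some comments. No result of \cite{Ki2} is assumed. We do not discuss its further results on theta functions and modularity.

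\medskip
\noindent
Our conventions are as follows. Spaces are Hausdorff, loops are continuous (see Section \ref{remarks} for smooth loops), and actions are written $g \ast x$. A {\em finite $\Gamma$-space} is one that is $\Gamma$-homotopy equivalent to a finite $\Gamma$-CW complex. By a theorem of Illman \cite{I2}, a finite $G$-space is a finite $T$-space. A commutative square is a {\em homotopy pushout} if the map from its double mapping cylinder to its last corner is an equivariant homotopy equivalence. The basic example is a complex written as the union of two subcomplexes.

\section{Background on Dominant $\K$-theory and the sheaf $\cK$:} \label{back}

\medskip
\noindent
Fix a level $k > 0$. For $\xi \in \Sigma$ write $\e(\xi) = \exp(2 \pi i \xi) \in T$, so that the kernel of $\e$ is the lattice $\pi_1(T)$. Let $A = \T \times T$, and let $\bT = A \times S^1$ be the maximal torus of the extended loop group $\T \ltimes \LbG$. The central circle $S^1$ acts trivially on all our spaces, and we write $u$ for its standard character. The group $LG$ acts on $LM$ pointwise, and $A$ acts by
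\[ ((y,t) \ast \gamma)(z) = t \ast \gamma(y^{-1}z). \]
(Reversing loops converts this into the opposite convention for rotation.)

\medskip
\noindent
Let $B = \mathfrak h \times \Sigma_\C$, with structure sheaf $\cO$, and let $\chi : B \to A_\C$ be the exponential map $\chi(\tau,h) = (e^{2 \pi i \tau}, \e(h))$. A character $\lambda$ of $A$ is given by an integer $d$ and a weight $\mu$ of $T$. It pulls back to the holomorphic function
\[ \lambda(\chi(\tau,h)) = e^{2 \pi i (d\tau + \mu(h))}. \]
In this way $\cO$ is a sheaf of algebras over $R = \Rep(A)$.

\medskip
\noindent
Dominant $\K$-theory \cite{Ki1} is represented by the space $\mathcal F_k$ of Fredholm operators on a Hilbert space $\mathcal H_k$, which contains every irreducible positive energy representation of $\T \ltimes \LbG$ of level $k$ infinitely often. The sheaf involves only the groups
\[ {}^k\K^{-j}_{\bT}(X) = \pi_j \Map^{\bT}(X, \mathcal F_k). \]
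Every level $k$ character of $\bT$ is conjugate, under the affine Weyl group, to an extremal weight of one of these representations \cite[Ch.~9]{PS}. So it occurs infinitely often in $\mathcal H_k$. Fredholm operators on a Hilbert space containing every character of $A$ infinitely often represent $\K_A$ \cite{Ma,AS}. Hence, for a finite $A$-space $X$, the index identifies ${}^k\K^\ast_{\bT}(X)$ with the summand $u^k\, \K^\ast_A(X)$ of $\K^\ast_{\bT}(X)$.

\begin{defn} \label{E}
For a finite $A$-space $X$, let $E^\ast(X)$ be the sheaf ${}^k\K^\ast_{\bT}(X) \otimes_R \cO$ on $B$.
\end{defn}

\noindent
The functor $E^\ast$ is a cohomology theory, because each stalk $\cO_b$ is flat over $R$. Indeed, $\chi$ is a local biholomorphism. So $R \to \cO_b$ is the composite of $R \to R \otimes \C$, a localization, and a local homomorphism of Noetherian local rings that is an isomorphism on completions. All three are flat (see \cite{Se} for the last). Also, $\K^j_A(X)$ is finitely generated over the Noetherian ring $R$, by induction on cells. So $E^j(X)$ is coherent.

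\begin{defn} \label{K}
For an $A$-space $Y$ and a point $b \in B$, define
\[ \cK^\ast(Y) = \varprojlim_{X \to Y} E^\ast(X), \qquad \hK^\ast_b(Y) = \varprojlim_{X \to Y} E^\ast(X)_b, \]
where the limits run over all $A$-maps from finite $A$-CW complexes to $Y$.
\end{defn}

\noindent
An element of $\hK^\ast_b(Y)$ is thus a family of classes $s_F \in E^\ast(X)_b$, one for each $F : X \to Y$, such that $s_{F \circ g} = g^\ast s_F$ for every $A$-map $g : X' \to X$. A section of the sheaf $\cK^\ast(Y)$ over an open set is a family of the same kind, with sections in place of germs. Applying the condition to the two ends of $X \times [0,1]$ shows that $s_F$ depends only on the homotopy class of $F$. Consequently $s_F$ makes sense for any finite $A$-space $X$. For the same reason, both limits are homotopy invariant in $Y$ and are unchanged by equivariant CW approximation.

\medskip
\noindent
If $Y$ is an $A$-CW complex, every $F$ factors through a finite subcomplex, and we recover the limit over finite subcomplexes. So, whichever cell model is used for $LM$, the group $\hK^\ast_b(LM)$ is the stalk at $b$ that \cite[Definition 3.2]{Ki2} prescribes for ${}^k\cK^\ast_{\T \ltimes \LbG}(LM)$. There is a natural map $\cK^\ast(LM)_b \to \hK^\ast_b(LM)$. Part of our task is to show that it is an isomorphism.

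\medskip
\noindent
It remains to recall the symmetries. Let $W$ be the Weyl group of $G$, and let $\cN = (\pi_1(T) \oplus \pi_1(T)) \rtimes W$. An element $\nu = (\beta_1 \oplus \beta_2)\, w$ acts on $B$ by
\[ \nu \ast (\tau,h) = (\tau, \, w(h) + \tau \beta_1 + \beta_2). \]
Choose $\dot w \in G$ representing $w$, regard $\beta_1$ as the loop $e^{2\pi i r} \mapsto \e(r\beta_1)$, and let $n \in \LbG$ lift $\beta_1 \dot w$. Then $n$ normalizes $\bT$ and fixes its central circle. On $A$ it acts by $\Ad_n(y,t) = (y, \beta_1(y)\, w(t))$, so that $\chi(\nu \ast b) = \Ad_n \chi(b)$. Let $nX$ denote the space $X$ with $a \in A$ acting as $\Ad_n^{-1}(a)$. Transporting bundles along $\Ad_n$ and functions along $\nu$ gives an isomorphism of cohomology theories
\begin{equation} \label{transport}
E^\ast(X) \cong \nu^\ast E^\ast(nX).
\end{equation}
For a $G$-space $M$, the rule $(F : X \to LM) \mapsto (n \circ F : nX \to LM)$ is an automorphism of the indexing category in Definition \ref{K}. So \eqref{transport} passes to both limits. Changing $n$ by an element of the connected abelian group $\bT$ leaves $\Ad_n$ unchanged and changes $n \circ F$ by an $A$-homotopy. The resulting maps therefore depend only on $\nu$, and they respect products in $\cN$. This is the $\cN$-equivariant structure. It is natural in $M$ and compatible with the maps $\cK^\ast(LM)_b \to \hK^\ast_b(LM)$.

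\section{Removing the loop space, and locality:} \label{locality}

\medskip
\noindent
Let $M$ be a $T$-space and $X$ an $A$-space. The formulas
\begin{equation} \label{adj}
f(x) = F(x)(1), \qquad F(x)(z) = f(z^{-1} \ast x)
\end{equation}
give a bijection, natural in $X$ and $M$, between $A$-maps $F : X \to LM$ and $T$-maps $f : X \to M$. From now on we index the families of Definition \ref{K} by $T$-maps $f : X \to M$.

\begin{defn} \label{slope}
The slope of $b = (\tau,h) \in B$ is $\sigma(b) = \im h / \im \tau \in \Sigma$. For $\eta \in \Sigma$, let $\phi_\eta : \R \to A$ be the one-parameter subgroup
\[ \phi_\eta(r) = (e^{2 \pi i r}, \e(r \eta)). \]
For $V \subseteq \Sigma$ and an $A$-space $X$, let $X^V$ be the set of points fixed by $\phi_\eta$ for some $\eta \in V$. For $\xi \in \Sigma$ and a $T$-space $M$, let $M_\xi$ be the fixed set of $\e(\xi)$ in $M$, made into an $A$-space by
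\[ e^{2 \pi i r} \ast m = \e(-r\xi) \ast m. \]
\end{defn}

\noindent
Every $A$-map $X' \to X$ carries $(X')^V$ into $X^V$. If $X$ is an $A$-CW complex then $X^V$ is a subcomplex, since isotropy groups are constant on open cells and can only grow on their boundaries.

\medskip
\noindent
The functor $M \mapsto M_\xi$ preserves homotopies and double mapping cylinders. The subgroup $\phi_\xi$ acts trivially on $M_\xi$, and $A$ has the same orbits there as $T$. So if $M$ is a finite $T$-CW complex, the cells fixed by $\e(\xi)$ make $M_\xi$ a finite $A$-CW complex. Hence for any finite $T$-space $M$ we may evaluate a family on the inclusion $\iota : M_\xi \to M$. This gives maps, natural in $M$,
\[ \ev_\xi : \cK^\ast(LM) \longrightarrow E^\ast(M_\xi), \qquad \ev_\xi : \hK^\ast_b(LM) \longrightarrow E^\ast(M_\xi)_b. \]

\begin{claim} \label{loc}
For a finite $A$-CW complex $X$ and an open set $V \subseteq \Sigma$, the restriction $E^\ast(X) \to E^\ast(X^V)$ is an isomorphism over $\sigma^{-1}(V)$.
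\end{claim}

\begin{proof}
Let $b = (\tau,h)$ have slope $\eta \in V$, and let $A/H \times D^p$ be a cell outside $X^V$. Then $H$ does not contain $\phi_\eta(\R)$. So some character $\lambda = (d,\mu)$ is trivial on $H$ and nontrivial on $\phi_\eta$, which means that $d + \mu(\eta) \neq 0$. Hence
\[ |\lambda(\chi(b))| = e^{-2\pi (\im \tau)(d + \mu(\eta))} \neq 1. \]
Thus $1 - \lambda$ is a unit in $\cO_b$. It annihilates $\K^\ast_A(A/H)$, so $E^\ast(A/H)_b = 0$. Attaching the cell therefore does not change the stalk at $b$.
\end{proof}

\begin{claim} \label{auto}
Let $M$ be a finite $T$-CW complex and $\xi \in \Sigma$. Then $\xi$ has an open neighborhood $V$ such that every $T$-map $f : X \to M$ from an $A$-space restricts to an $A$-map $f^V : X^V \to M_\xi$.
\end{claim}

\begin{proof}
For each of the finitely many isotropy groups $H$ of $M$, the closed subgroup $\e^{-1}(H) \subseteq \Sigma$ is a locally finite union of translates of $\Lie(H)$. Choose $V$ to miss all those translates that do not contain $\xi$.

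\medskip
\noindent
Let $x$ be fixed by $\phi_\eta$ with $\eta \in V$, and let $H$ be the isotropy group of $f(x)$. The element $\phi_\eta(1) = \e(\eta)$ lies in $T$ and fixes $x$, so it lies in $H$. By the choice of $V$ we have $\eta - \xi \in \Lie(H)$. Therefore
\[ f(e^{2\pi i r} \ast x) = f(\e(-r\eta) \ast x) = \e(-r\eta) \ast f(x) = \e(-r\xi) \ast f(x) \]
for all $r \in \R$. Taking $r = 1$ shows that $f(x) \in M_\xi$, and the formula then says that $f$ commutes with $\T$ on $X^V$.
\end{proof}

\noindent
We can now compute both limits at once.

\begin{thm} \label{fixed}
Let $M$ be a finite $T$-space and $\xi \in \Sigma$. Then $\xi$ has an open neighborhood $V$ such that, with $U = \sigma^{-1}(V)$, the map $\ev_\xi$ gives isomorphisms
\[ \cK^\ast(LM)|_U \cong E^\ast(M_\xi)|_U, \qquad \hK^\ast_b(LM) \cong E^\ast(M_\xi)_b \quad (b \in U). \]
\end{thm}

\begin{proof}
By homotopy invariance we may assume that $M$ is a finite $T$-CW complex. Take $V$ from Claim \ref{auto}. In what follows, a class is either a section over a fixed open subset of $U$, or a germ at a fixed point of $U$.

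\medskip
\noindent
Let $s$ be a family, and put $c = s_\iota$. For every $f : X \to M$ we have $f|_{X^V} = \iota \circ f^V$, so
\begin{equation} \label{yoneda}
s_f|_{X^V} = (f^V)^\ast c.
\end{equation}
By Claim \ref{loc} this determines $s_f$, so $\ev_\xi$ is injective. Conversely, given a class $c$ on $M_\xi$, use \eqref{yoneda} and Claim \ref{loc} to define $s_f$. For an $A$-map $g : X' \to X$, the classes $s_{f \circ g}$ and $g^\ast s_f$ have the same restriction to $(X')^V$, so they are equal. Thus $s$ is a family. Finally $s_\iota = c$, because $(M_\xi)^V = M_\xi$ and $\iota^V$ is the identity.
\end{proof}

\noindent
Kitchloo's theorem follows, with the addition of coherence.

\begin{thm} \label{dom}
For a finite $G$-space $M$, the sheaf $\cK^\ast(LM)$ is an $\cN$-equivariant sheaf of $\cO$-modules, coherent in each degree, whose stalk at $b$ is $\hK^\ast_b(LM)$. It is a cohomological functor of $M$. That is, it is homotopy invariant, it vanishes on the empty space, and if $M$ is a homotopy pushout of finite $G$-spaces $M_1 \leftarrow M_0 \to M_2$, there is a natural exact sequence of $\cN$-equivariant sheaves
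\[ \cdots \to \cK^j(LM) \to \cK^j(LM_1) \oplus \cK^j(LM_2) \to \cK^j(LM_0) \xrightarrow{\ \partial\ } \cK^{j+1}(LM) \to \cdots \]
In particular, each stalk is a cohomological functor of $M$ and has a Mayer--Vietoris sequence.
\end{thm}

\begin{proof}
Let $b \in B$ and $\xi = \sigma(b)$. By Theorem \ref{fixed}, the sheaf $\cK^\ast(LM)$ agrees near $b$ with the coherent sheaf $E^\ast(M_\xi)$, and we have natural isomorphisms
\[ \cK^\ast(LM)_b \cong \hK^\ast_b(LM) \cong E^\ast(M_\xi)_b. \]
The right hand side is a cohomological functor of $M$, since $M \mapsto M_\xi$ preserves homotopies, homotopy pushouts and the empty space. This gives the Mayer--Vietoris sequence on each stalk, with a natural connecting map $\partial_b$. The action of $\cN$ was described in Section \ref{back}. It remains only to check that the maps $\partial_b$ form an equivariant map of sheaves.

\medskip
\noindent
To see that they form a map of sheaves, we may replace the square by a $T$-equivalent one in which $M$ is a finite $T$-CW complex, $M_1$ and $M_2$ are subcomplexes covering it, and $M_0 = M_1 \cap M_2$. Fix $\xi$ and take $V$ as in the proof of Claim \ref{auto}; it serves for the subcomplexes as well. For $\eta \in V$, that claim shows that $M_\eta \subseteq M_\xi$ is an inclusion of $A$-spaces. Restriction along it carries $\ev_\xi$ to $\ev_\eta$ and commutes with connecting maps. So at every $b \in \sigma^{-1}(V)$, the map $\partial_b$ is the stalk of one and the same map of sheaves, the connecting map $E^j((M_0)_\xi) \to E^{j+1}(M_\xi)$.

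\medskip
\noindent
For equivariance, return to the square of $G$-spaces and let $\nu$, $\dot w$ and $n$ be as in Section \ref{back}. Put $\xi = \sigma(b)$ and $\xi' = \sigma(\nu \ast b) = w(\xi) + \beta_1$. Under \eqref{adj}, the map $\iota$ sends $m \in M_\xi$ to the loop $\e(r\xi) \ast m$, which $n$ carries to the loop $\e(r\xi') \ast (\dot w \ast m)$. Hence $\dot w$ is an isomorphism $nM_\xi \cong M_{\xi'}$ over $LM$, natural in $M$. Through it, $\nu$ acts on stalks by \eqref{transport}, which commutes with connecting maps.
\end{proof}

\section{The sheaf over the universal elliptic curve:} \label{curve}

\medskip
\noindent
Let $\Lambda = \pi_1(T) \oplus \pi_1(T) \subset \cN$, and let $\zeta$ be the projection from $B$ to $\mathcal E_T = B/\Lambda$. Following \cite{Ki2}, put ${}^k\mathcal G^\ast(M) = (\zeta_\ast \cK^\ast(LM))^\Lambda$.

\begin{corr}
The functor $M \mapsto {}^k\mathcal G^\ast(M)$ is a cohomological functor from finite $G$-spaces to $W$-equivariant coherent sheaves on $\mathcal E_T$. Its stalk at $\zeta(b)$ is ${}^k\K^\ast_{\bT}(M_{\sigma(b)}) \otimes_R \cO_b$.
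\end{corr}

\begin{proof}
The lattice $\Lambda$ acts freely and properly on $B$, so $\zeta$ is a covering map. Hence $(\zeta_\ast(-))^\Lambda$ is an exact equivalence from $\Lambda$-equivariant sheaves on $B$ to sheaves on $\mathcal E_T$, and it preserves stalks and coherence. Now apply Theorems \ref{fixed} and \ref{dom}.
\end{proof}

\section{Some comments on the proof:} \label{remarks}

\medskip
\noindent
If $M$ is a closed smooth $G$-manifold, one may prefer smooth loops. Such an $M$ has the structure of a finite $T$-CW complex \cite{I1}. Under \eqref{adj}, the limits are now indexed by a smaller class of $T$-maps $X \to M$. This class is closed under precomposition with $A$-maps. It also contains $\iota$, because the loops $\e(r\xi) \ast m$ are smooth and vary continuously with $m$ in the $C^\infty$ topology. The proof of Theorem \ref{fixed} uses nothing else about the class, so smooth loops give the same sheaf and the same stalks.

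\medskip
\noindent
In the notation of \cite{Ki2} one writes $h = -\tau h_1 + h_2$, so that $\sigma(b) = -h_1$. The element $h_2$ plays no part in our proof. If desired, the smaller fixed set used there can be recovered afterwards. Let $\xi = \sigma(b)$. A cell of $M_\xi$ that is not fixed by $\e(h_2)$ admits a character $\lambda = (d,\mu)$ that is trivial on its isotropy group and nontrivial on $\e(h_2)$. This isotropy group contains $\phi_\xi(\R)$, so $\lambda(\chi(b)) = e^{2\pi i \mu(h_2)} \neq 1$, and the cell may be discarded as in Claim \ref{loc}. The advantage of ignoring $h_2$ is that Theorem \ref{fixed} holds on a set defined by the slope alone, uniformly in $\tau \in \mathfrak h$.

\medskip
\noindent
Finally, the level and the loop group enter only through the definition of $E^\ast$ and the action of $\cN$. Theorem \ref{fixed} holds with the same proof for any torus $T$, and for the untwisted sheaf built from ordinary $A$-equivariant $\K$-theory.

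\bigskip

\begin{thebibliography}{Sp3}

\bibitem[AS]{AS} M. Atiyah, G. Segal, \textit{Twisted K-theory}, Ukr. Mat. Visn., 1, (2004), 287--330.

\bibitem[Ga]{Ga} N. Ganter, \textit{Stringy power operations in Tate K-theory}, arXiv:math/0701565.

\bibitem[G]{G} I. Grojnowski, \textit{Delocalised equivariant elliptic cohomology}, Elliptic Cohomology, London Math. Soc. Lecture Note Ser., 342, Cambridge Univ. Press, (2007), 114--121.

\bibitem[H]{H} Z. Huan, \textit{Quasi-elliptic cohomology I}, arXiv:1805.06305.

\bibitem[I1]{I1} S. Illman, \textit{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann., 262, (1983), 487--501.

\bibitem[I2]{I2} S. Illman, \textit{Restricting the transformation group in equivariant CW complexes}, Osaka J. Math., 27, (1990), 191--206.

\bibitem[Ki1]{Ki1} N. Kitchloo, \textit{Dominant K-theory and integrable highest weight representations of Kac--Moody groups}, Adv. Math., 221, (2009).

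\bibitem[Ki2]{Ki2} N. Kitchloo, \textit{Quantization of the modular functor and equivariant elliptic cohomology}, arXiv:1407.6698.

\bibitem[KM]{KM} N. Kitchloo, J. Morava, \textit{Thom prospectra for loopgroup representations}, Elliptic Cohomology, London Math. Soc. Lecture Note Ser., 342, Cambridge Univ. Press, (2007), 214--238.

\bibitem[Lu]{Lu} K. Luecke, \textit{Completed K-theory and equivariant elliptic cohomology}, arXiv:1904.00085.

\bibitem[Ma]{Ma} T. Matumoto, \textit{Equivariant K-theory and Fredholm operators}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 18, (1971), 109--125.

\bibitem[PS]{PS} A. Pressley, G. Segal, \textit{Loop Groups}, Oxford University Press, 1986.

\bibitem[R]{R} I. Rosu, \textit{Equivariant K-theory and equivariant cohomology}, Math. Z., 243, (2003), 423--448.

\bibitem[S]{S} G. Segal, \textit{Equivariant K-theory}, Publ. Math. I.H.E.S., 34, (1968), 129--151.

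\bibitem[Se]{Se} J.-P. Serre, \textit{G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique}, Ann. Inst. Fourier, 6, (1956), 1--42.

\bibitem[Sp1]{Sp1} M. Spong, \textit{Comparison theorems for torus-equivariant elliptic cohomology theories}, Ph.D. thesis, University of Melbourne, (2019), arXiv:1903.06369.

\bibitem[Sp2]{Sp2} M. Spong, \textit{A construction of complex analytic elliptic cohomology from double free loop spaces}, arXiv:1910.05659.

\bibitem[Sp3]{Sp3} M. Spong, \textit{Equivariant elliptic cohomology and the 2-loop groupoid}, arXiv:2405.18505.

\end{thebibliography}

\end{document}
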